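# A direct construction of entropy-compressed dynamic sequences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a string of length $n$ over $\{1,\dots,\sigma\}$, subject to insertions and deletions of symbols. The query $\mathrm{access}(i)$ returns $S[i]$. The query $\mathrm{rank}_a(i)$ counts the $a$'s in $S[1..i]$, and $\mathrm{select}_a(j)$ returns the position of the $j$-th $a$. Write $H_k(S)$ for the $k$-th order empirical entropy.

**Previous results.** Time $\Omega(\log n/\log\log n)$ per operation is necessary [FS].

- He and Munro [HM] and Navarro and Sadakane [NS] attained this time in $nH_0+o(n\log\sigma)$ bits for polylogarithmic $\sigma$.
- Navarro and Nekrich [NN] handled large alphabets, with amortized updates.
- Jansson et al. [JSS] and Grossi et al. [GRRV] attained $nH_k+o(n\log\sigma)$ bits, but did not support rank and select together with insertions and deletions.
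- Munro and Nekrich [MN] obtained that space for $k=o(\log_\sigma n)$, with all operations in optimal worst-case time.

Later work reduces the redundancy for constant alphabets [LLYZ] and for fixed-length arrays [BHKLZ]. I know of no other proof of the theorem of [MN]. We prove it in the following form.

**Theorem.** *Let $2\le\sigma\le n$. There is a deterministic representation of $S$ supporting access, rank, select, insertion and deletion in $O(\log n/\log\log n)$ worst-case time. It extracts a substring of length $\ell$ in time $O(\log n/\log\log n+\ell/\log_\sigma n)$. Simultaneously for all $0\le k\le\frac1{20}\log_\sigma n$, it occupies*

$$nH_k(S)+O\!\left(\frac{n\log\sigma\,\log\log n}{\log n}+n(\log\log\sigma)^3\right)$$

*bits. The space is also $nH_k(S)+o(n\log\sigma)$, even for constant $\sigma$.*

This covers Theorems 1–3 of [MN]. The encoding used there incurs a further $O(nk\log\sigma/\log_\sigma n)$ bits, not displayed in their Theorem 2. Ours has no such term.

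**What is new.** The main contribution is the proof. Munro and Nekrich keep static compressed pieces, a dynamic buffer and lazily deleted symbols. They therefore need:

- both a static and a dynamic rank/select structure, and auxiliary sequences to merge their answers;
- procedures to copy and resynchronize those sequences during rebuilding;
- a sublinear-time construction of the static structure;
- a bound on how edits perturb $H_k$;
- additional structures to extract substrings around deleted symbols.

We store each symbol once, in string order, and edit it in place. Two observations make this possible.

1. A code that is only ever extended, never revised, already meets the entropy bound (Section 4).
2. The classical static index, which inverts the sorting permutation using cycle shortcuts [GMR, BHMR], can be updated directly. One replaces positions by *names*, of which an edit changes only $O(1)$ (Section 5).

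No lemma of [MN] is assumed, nor any compressed or large-alphabet sequence structure.

## 2. Conventions and tools

We use a word RAM with $\Theta(\log n)$-bit words. Space means currently allocated memory, and an uninitialized array can be allocated or freed in constant time. The string starts empty; while $n<\sigma$, replace $n$ by $\sigma$ in the time and redundancy bounds. Logarithms are binary, harmless rounding is ignored, and all bounds are deterministic and worst-case.

An *$N$-structure* represents a string that starts empty and undergoes at most $N$ updates. Here $N\ge\sigma$, and $N$ exceeds a large constant. Put

$$L=\lceil\log N\rceil,\qquad \lambda=L/\log L.$$

A *step* is $O(\lambda)$ time. Setting up an $N$-structure may take $O(N)$ steps.

We use four standard tools, for at most $s\le N$ items of $O(L)$ bits each.

- **(A) Partial sums** [Bi, Theorem 2; see also NS, Lemma 1]. A list of nonnegative integers can be kept in $O(s)$ words. Computing a prefix sum, searching for a prefix sum, changing an entry by $\pm1$ and inserting a zero each take $O(\lambda)$ time.
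- **(B) List labeling** [W92]. The items of a list can be given increasing $O(L)$-bit labels, using $O(s)$ words and $O(L^2)$ time per insertion, including relabeling.
- **(C) Fusion nodes** [FW]. Up to $L^{1/6}$ keys can be preprocessed in $O(L)$ time and linear space for constant-time rank queries.
- **(D) Static predecessor search.** Keys can be preprocessed in $O((s+\sqrt N)L^2)$ time and words for $O(\log L)$-time predecessor queries. This is the x-fast trie [W83] with the deterministic dictionaries of [HMP].

Global rebuilding [O] reduces the problem to $N$-structures.

**Lemma 1.** *Fix a sufficiently large $m\ge\sigma$. After $O(m)$ steps of set-up, $S$ can be maintained indefinitely as the concatenation of at most two strings, each held in an $N$-structure with $|S|+m\le N\le24(|S|+m)$. An operation costs $O(1)$ operations on these structures and $O(1)$ further steps.*

*Proof.* A phase begins with $S$ in one structure and lasts $\nu/2$ updates, where $\nu$ is the value of $|S|+m$ at its start. During the phase, set up a new $6\nu$-structure. Then repeatedly move the first symbol of the old structure to the end of the new one, and discard the old one when it is empty. This takes $O(\nu)$ steps and at most $3\nu/2$ moves, which we spread over the phase.

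The new structure receives at most $2\nu$ updates in this phase and $3\nu$ in the next. Throughout both phases, $\nu/4\le|S|+m\le9\nu/4$. Each operation on a concatenation reduces to $O(1)$ operations on its two parts. ∎

## 3. Blocks

We keep parts of a list small by repeatedly splitting a largest one. The analysis is the cup game of Dietz and Sleator [DS].

**Lemma 2.** *Start with one empty cup and play $O(N)$ rounds. In each round, at most $b/2$ units in total are added to the existing cups, and any units may be removed. Also $O(1)$ new cups may appear, each holding at most $4b$ units during that round. Suppose that whenever the maximum load at the start of a round is $M\ge4b$, some cup with that load ends the round with at most $M-b$. Then no load ever exceeds $3bL$.*

*Proof.* Let $\Phi=\sum2^{\mathrm{load}/b}$. Since $2^y\le1+y$ on $[0,1]$, the terms of existing cups that grow in a round gain at most $\frac12 2^{M/b}$ in total. If $M<4b$, this is $O(1)$. Otherwise the term of a fullest cup loses at least that much. New cups contribute $O(1)$.

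Hence $\Phi=O(N)\le N^2$ between rounds. Loads are thus at most $2bL$ between rounds, and at most $3bL$ always. ∎

From now on $L^8\le b\le2^{\sqrt L}$ and $B=3bL$. We divide the string into consecutive *blocks*, which may be empty and are never removed. An *edit* inserts or deletes a symbol at a given offset of a given block. A *move* is a deletion followed by an insertion that shifts a symbol to another block without changing the string.

**Lemma 3.** *A string that starts empty and undergoes $O(N)$ updates can be kept divided into $O(N/b)$ blocks of at most $B$ symbols. The bookkeeping uses $O(N/L)$ bits, and each update costs one edit, $O(1)$ moves and $O(1)$ steps. Moreover:*

1. *One step converts between positions and (block, offset) pairs, or between blocks and their indices. Two blocks are compared in $O(1)$ time.*
2. *A substring of length $\ell$ meets $O(1+\ell/b)$ nonempty blocks.*
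3. *We may spend $O(b)$ steps preparing a new block before it receives symbols.*
4. *We may request, one at a time, $O(N/b)$ extra blocks at places of our choice. Each arrives within $O(L^4)$ edits and stays empty.*

*Proof.* **Directory.** Label the blocks by (B), and keep the labels in a B-tree of degree $\Theta(L^{1/6})$. Each node has fusion nodes for its keys and for the prefix sums of its subtree sizes, rebuilt whenever they change. Predecessor, rank and select on labels take $O(\lambda)$ time, and changing a label takes $O(L^2)$. Inserting a block therefore takes $O(L^4)$ time.

Keep two copies of this directory. Insert into one, at one step per edit, while queries use the other. Then switch copies and repeat the insertion in the other one. Insertions thus appear atomic. Requests are served in order, and at most two are ever pending.

Keep the block sizes in (A), inserting a zero at each switch. This gives 1 and 4. Also bucket the blocks by size. Since sizes change by $\pm1$, a largest block is always available in $O(1)$ time.

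**Splitting.** Put each inserted symbol in the block of an adjacent symbol, or in the initial block if the string is empty. Work in rounds of $b/2$ updates. If a largest block has at least $4b$ symbols when a round starts, create and prepare a block just after it. Then, $2b$ times, move the last symbol of the old block to the front of the new one. Spread this work over the round. Lemma 2 bounds all sizes by $B$.

**Small blocks.** Call a nonempty block *light* if it has fewer than $b$ symbols and is not the new block of the current round. We ensure that no two consecutive nonempty blocks are light, which gives 2.

Splitting preserves this property: the old block always has at least $b$ symbols, and so does the new one when the round ends. If a deletion makes a block light and a neighboring nonempty block is light, move one symbol from that neighbor into it. Each update still adds at most one symbol to an existing block, as Lemma 2 requires. ∎

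## 4. Storing the blocks

An *order-$k$ model* $q$ gives a distribution for the next symbol after every $k$-tuple of symbols. Define

$$p(X)=\prod_{i=k+1}^{|X|}q\bigl(X[i]\mid X[i-k..i-1]\bigr).$$

If $q$ is the empirical model of $S$, then $\log(1/p(S))=nH_k(S)$ by definition.

**Lemma 4.** *Under $O(N)$ edits, the contents of the blocks can be stored so that an edit takes $O(\log^2B)$ time, and reading $\ell$ consecutive symbols of a block takes $O(\log B+\ell/\log_\sigma N)$ time. For every model of order $k\le\frac1{20}\log_\sigma N$, the space in bits is at most*

$$\sum_{\text{blocks }X}\log\frac1{p(X)}+O\!\left(\frac{N\log\sigma\,\log B}{L}\right).$$

Coding a tree node conditionally on its own label follows [P]; see also [VWY]. Issuing new codewords as frequencies grow appears in [GRRV, BHKLZ].

*Proof.* **Trees.** Let $h=\lfloor L/(10\lceil\log\sigma\rceil)\rfloor$, so that $k\le h$ and $h+1=\Theta(\log_\sigma N)$. Each nonempty block is an AVL tree whose leaves hold between $h+1$ and $2h+1$ symbols; a sole leaf may be shorter. Leaves are split and merged as usual. There are $V=O(N\log\sigma/L)$ nodes in all.

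The *signature* $\mathrm{sg}(X)$ of a string consists of its length and its first and last $\min(h,|X|)$ symbols. The signatures of two strings determine that of their concatenation. A node spelling $X$ has a context and a value.

- Its *context* is $(\mathrm{sg}(X),d)$, where $d$ is the length of its left child's string, or $0$ for a leaf.
- Its *value* is the pair of its children's signatures, or $X$ itself for a leaf.

A node stores $d$, its height, its parent and child pointers, and a codeword for its value given its context. Only the root's signature is stored explicitly. We decode top-down, in $O(1)$ time per node. A node's context and value depend only on its subtree, so an edit decodes and re-encodes $O(\log B)$ nodes.

**The code.** All blocks share one code. For each context $c$ and value $v$, count how often $(c,v)$ has ever been encoded. When the count reaches $2^j$, append $v$ to a list $A[c,j]$, say at index $r$. The codeword $(j,r)$ is issued for this encoding and subsequent ones, until the count doubles. Old codewords remain valid forever.

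Let $W_c$ be the number of encodings made so far in context $c$. The list $A[c,j]$ has at most $W_c/2^j$ entries. Hence the $i$-th encoding of $(c,v)$ uses at most

$$\log(W_c/i)+O(\log L)\quad\text{bits.}\tag{1}$$

Counters, current codewords and lists are directly addressed tables. If $h\ge1$, a pair $(c,v)$ fits in $0.6L+O(\log B)$ bits, so the tables take $O(N/L)$ bits. If $h=0$, internal nodes need only $B^{O(1)}$ bits of tables. The leaves then have one context and $\sigma$ values, and need $O(\sigma L^2)$ bits. This too is $O(N/L)$ unless $\sigma>N/L^3$. In that case a leaf stores the last $\lceil3\log L\rceil$ bits of its symbol verbatim, and only the remaining bits form its value.

**The code competes with any distribution.** Let $Q(v\mid c)\ge0$ satisfy $\sum_vQ(v\mid c)\le1$ for each $c$. If node $u$ holds the $i$-th encoding of $(c,v)$, put $Q_u=Q(v\mid c)$ and $y_u=W_cQ_u/i$. Distinct nodes have distinct triples $(c,v,i)$. With $W=\sum_cW_c=O(N\log B)$, it follows that

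$$\sum_uy_u\le W(1+\ln W)=O(NL^2).$$

Since $\log y\le3\log L+y/L^3$, (1) bounds the total length of the stored codewords by

$$\sum_u\log(1/Q_u)+O(V\log L+N/L).\tag{2}$$

**Choosing $Q$.** This choice is made only in the analysis. We may assume $p(X)>0$ for every block $X$. Put

$$Z(s)=\sum_{\mathrm{sg}(X)=s}p(X),\qquad \mu(X)=\frac{p(X)}{Z(\mathrm{sg}(X))}.$$

A signature fixes the length and the first $\min(k,|X|)$ symbols, so $Z(s)\le1$. Let $Q(v\mid s,d)$ be the probability of obtaining the value $v$ when a string of signature $s$ is drawn according to $\mu$. If $Z(s)=0$, let it be $0$.

Consider an internal node $u$ spelling $X=X_1X_2$, with corresponding signatures $s,s_1,s_2$. We have $p(X)=g\,p(X_1)p(X_2)$, where $g$ collects the factors whose windows of $k+1$ symbols cross the cut. Since $k\le h$, the number $g$ depends only on $s_1$ and $s_2$. Therefore

$$Q_u=\frac{g\,Z(s_1)Z(s_2)}{Z(s)}=\frac{\mu(X)}{\mu(X_1)\mu(X_2)}.$$

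At a leaf spelling $X$, we have $Q_u\ge\mu(X)$. Over the tree of a block $X$, the product telescopes to $\prod_uQ_u\ge\mu(X)\ge p(X)$. So (2) is within the claimed bound.

**Memory.** Node records have $O(L)$ bits. Within each block, keep one packed array for each record length (compare [JSS]). A pointer is a (length, index) pair of $O(\log B)$ bits. After an edit, fill each hole with the last record of its array, and repair the at most three pointers to that record. This fits in $O(\log^2B)$ time.

Each array grows and shrinks in pieces of $\sqrt B$ words, listed in a table of $O(\sqrt B)$ pointers. This wastes $O((N/b)L^2\sqrt B)=O(N/L)$ bits overall. The fields other than codewords take $O(V\log B)$ bits. ∎

## 5. The index

A *sparse table* maps some integers in $[0,2N)$ to $O(L)$-bit values, using one AVL tree for each interval of $L^2$ integers. Its operations take $O(\log L)$ time. It occupies $O(N/L)$ bits plus $O(L)$ bits per entry.

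We first make the cycle shortcuts of [H, MRRR] dynamic. Dynamic function inversion is also studied in [KK]; we need only the elementary case of injections.

**Lemma 5.** *Let $f$ be a partial injection on $[0,2N)$ that we can evaluate, initially empty and changed by adding or removing single arcs $x\to f(x)$. Let $1\le t\le L$ and $e=|\operatorname{dom}f\,\triangle\operatorname{ran}f|$. Using $O((N/t+e)L)$ bits, we can compute $f^{-1}(y)$, or process a change, with $O(t)$ evaluations and $O(t\log L)$ time.*

*Proof.* The arcs form disjoint cycles and paths, with $e$ path endpoints. We mark these endpoints and some other vertices. The marks cut the arcs into *segments*; an unmarked cycle counts as one segment. We maintain two invariants:

- (a) Every segment has at most $t$ arcs.
- (b) Erasing any mark other than a path endpoint would violate (a).

Each mark in (b) touches segments with more than $t$ arcs in total, and each segment touches at most two marks. So there are $O(N/t+e)$ marks. A sparse table records, for each mark, whether it ends a path and where its incoming segment, if any, begins.

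To list the segment containing the arc into $y$, walk forward from $y$ until reaching a mark (possibly $y$ itself) or closing a cycle. At a mark, jump to the beginning of its incoming segment and walk forward again. This finds $f^{-1}(y)$.

To remove an arc, list its segment, mark both ends of the arc, drop the arc, and unmark isolated vertices. To add an arc, mark both its ends and make it a segment. Only the $O(1)$ marks at the ends of changed segments can now violate (b). Examine them in turn, erasing each non-endpoint mark if (a) permits. Erasing only lengthens segments, so it creates no new violation of (b). ∎

**Lemma 6.** *Let $b=L^8$, and let the contents of the blocks be held in an external store, addressed by (block, offset). There is an $N$-structure for access, rank, select and updates that uses $O(N\log^3L)$ further bits. An operation takes $O(\lambda)$ time, plus $O(\lambda/\log L)$ symbol reads and $O(1)$ edits in the store.*

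*Proof.* After every deletion requested by the user, append a dummy symbol $\sigma+1$. Apply Lemma 3 to this padded string. Its length is always within $O(1)$ of its maximum so far. The dummies form a suffix and are not passed to the store; each block just remembers how many real symbols it has.

**Two lists.** Let $T$ list the symbol occurrences in string order, divided into blocks. Let $F$ list the same occurrences sorted by (symbol, position). We divide $F$ into consecutive *groups* as follows.

The *key* of an occurrence is its pair (symbol, block), and such pairs are ordered lexicographically. Each group has a *separator*, also a pair $(a,\beta)$. An occurrence belongs in the group with the largest separator not exceeding its key. Initially there is one group, with $a=0$. We allow one exception: the newest group may be *unfinished*, meaning that some of its occurrences still sit at the end of the preceding group.

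Each block will appear in at most one separator. We can therefore add to the directory of Lemma 3 a second B-tree, holding the pairs $(a,\mathrm{label}(\beta))$, and a block insertion still takes $O(L^4)$ time. Keep the group sizes in (A) and in buckets, as for blocks. One step now finds the group for a key, or converts between positions in $F$ and (group, offset) pairs.

We show below that there are $O(N/B)$ groups, each of size at most $3BL$.

**Names.** We give each occurrence a *$T$-name* and an *$F$-name*, using the same scheme independently for the two lists. Call a block or group a *part*.

A part of size $s$ gives its elements the *tags* $0,\dots,s-1$, in any order. A new element gets tag $s$. On a deletion, the element with the largest tag takes over the freed tag.

Divide the nonnegative integers into *pages* of $L^2$ consecutive names. A part owns $\lceil s/L^2\rceil$ pages, listed in its page table. Tag $\tau$ corresponds to slot $\tau\bmod L^2$ of the page in entry $\lfloor\tau/L^2\rfloor$. Each page records its owner and its entry. Fresh pages are taken in increasing order, and only when no released page is available.

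Each part keeps its elements in list order in an AVL tree with subtree sizes and parent pointers. The nodes lie in an array indexed by name. Their pointers are tags, so a node takes $O(\log L)$ bits. We can thus update a part, or convert between a name and (part, offset), in $O(\log L)$ time.

Let $f$ map each occurrence's $T$-name to its $F$-name. Each part has at most one partly used page, and the lists are within $O(1)$ of their maximum length so far. Hence all names in use are below

$$|T|+O(L^2N/b)<2N.$$

Both the domain and the range of $f$ have $|T|$ elements, so $e=O(N/L)$. This is the purpose of the padding.

Apply Lemma 5 with $t=\lceil L/\log^3L\rceil$. We show below how to evaluate $f$ with $O(\log L)$ time and one read.

**Queries.** Let $C(a,\beta,o)$ count the occurrences whose triple (symbol, block, offset) is at most $(a,\beta,o)$. To compute it, find the group for the key $(a,\beta)$. Binary search in this group, together with the preceding group if it is unfinished. Each probe converts an offset to an $F$-name, inverts $f$, recovers the block and offset, and reads the symbol. There are $O(\log L)$ probes.

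Put $C_a=C(a,\text{first block},0)$. If position $i$ is $(\beta,o)$, then

$$\mathrm{rank}_a(i)=C(a,\beta,o)-C_a.$$

For $\mathrm{select}_a(j)$, take element $C_a+j$ of $F$, invert $f$, and convert the result to a position. Access is one read.

**Edits.** For an insertion, compute $C$ to find the new occurrence's place in $F$. Use the group for its key, unless that group is unfinished and the place lies before the last element of the preceding group; then use the preceding group. Update the store and both lists, and then add one arc to $f$.

A deletion affects the names of at most three occurrences: the deleted one, and those with the largest tags in its block and in its group. Find and remove their arcs, update the store and the lists, and add the new arcs of the survivors. Transferring an occurrence between adjacent groups is done in the same way. Thus $f$ is evaluated only in consistent states, and an occurrence gets a newly added arc whenever it changes block or group.

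**Splitting groups.** Work in rounds of $B/2$ edits. Suppose that a largest group $G$ has $M\ge4B$ elements when a round starts. Let $(a,\beta)$ be the key of its $2B$-th last element. At most $B$ occurrences share a key, so between $2B$ and $3B$ elements of $G$ have key at least $(a,\beta)$.

Request an extra block $\beta'$ immediately before $\beta$, together with a new group $G'$ with separator $(a,\beta')$. Since $G$ had an element with a smaller key, $G'$ comes directly after $G$. While the last element of $G$ belongs in $G'$, transfer it to the front of $G'$. Then declare $G'$ finished.

Spread the $O(B)$ transfers over the round. The group $G$ ends with at most $M-2B+B/2$ elements, and $G'$ has at most $3B+B/2$ throughout the round. Lemma 2, with $B$ in place of $b$, bounds the group sizes by $3BL$. There are $O(N/B)$ rounds, and hence $O(N/B)$ groups.

**Evaluating $f$.** Store each occurrence's $F$-tag in an array indexed by its $T$-name. From the $T$-name we also obtain its block $\beta$ and, by one read, its symbol $a$. It remains to find its group. The directory would take $O(\lambda)$ time, so we use a periodically refreshed static search structure.

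Let $K=N/L$. In each period of $K$ edits, walk along the blocks and number them in order. Collect the pair $(a',\mathrm{number}(\beta'))$ for each separator $(a',\beta')$ of a finished group, and build (D) on these pairs. This takes $O(K)$ time, spread over the period. The resulting *snapshot*, including its block numbers, is used during the next period.

Also keep all arcs added in the last $3K$ edits explicitly in a sparse table, with a queue of timestamps to expire them. For these arcs, evaluation is a table lookup.

Any other occurrence has been in its present block $\beta$ and group $G$ since at least $K$ edits before construction of the snapshot in use began. So $\beta$ was numbered. A round lasts only $B/2\le K$ edits, so $G$ was finished by then and is in the snapshot. Among all finished groups, $G$ has the largest separator not exceeding $(a,\beta)$. The snapshot contains only finished groups, so a predecessor query for $(a,\mathrm{number}(\beta))$ returns $G$ in $O(\log L)$ time.

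**Cost.** An operation makes $O(\log L)$ calls to Lemma 5. This costs $O(t\log^2L)=O(\lambda)$ time and $O(t\log L)=O(\lambda/\log L)$ reads.

The shortcuts take $O(NL/t)=O(N\log^3L)$ bits, and the arrays indexed by name take $O(N\log L)$. Full-size page tables take

$$O\!\left(\frac Nb\cdot\frac B{L^2}+\frac NB\cdot\frac{BL}{L^2}\right)=O(N/L)$$

words. The directory, partial sums, snapshots and recent arcs also fit in $O(N/L)$ words. All these bounds depend only on $N$, so the index fits in one preallocated memory of $\Theta(L)$-bit words. ∎

## 6. Proof of the theorem

By Lemma 1, with $m$ the larger of $\sigma$ and a constant, it suffices to build $N$-structures with $n\le N=O(n)$. In each case below, the blocks are stored by Lemma 4.

The blocks of the two coexisting structures are disjoint substrings of $S$, and every factor of $p$ is at most 1. For the empirical order-$k$ model of the current string, therefore,

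$$\sum_{\text{blocks }X}\log\frac1{p(X)}\le\log\frac1{p(S)}=nH_k(S).$$

The data structure does not depend on the model, so this holds for all permitted $k$ at once. In the middle of an operation only $O(\log B)$ node records differ, which is negligible.

An extraction visits $O(1+\ell/b)$ nonempty blocks, each located by position in one step. It takes $O(\lambda+\ell/\log_\sigma N)$ time in total. It remains to support rank and select and to add up the redundancy.

**Case 1: $\log\sigma>L^{1/3}$.** Use Lemma 6, with Lemma 4 as its store. Here $\log B=O(\log L)$, so every operation takes $O(\lambda)$ time. The redundancy is

$$O(N\log\sigma\,\log L/L+N\log^3L),$$

and $\log L=O(\log\log\sigma)$.

**Case 2: $\log\sigma\le L^{1/3}$.** Use Lemmas 3 and 4 with $b=\sigma L^8$, so that $\log^2B=O(L^{2/3})=O(\lambda)$.

For each symbol, keep its numbers of occurrences in the successive blocks in (A). This takes $O(\sigma LN/b)=O(N/L)$ bits. Preparing a new block inserts a zero into each of these $\sigma$ lists. Until a list receives its zero, the indices of later blocks in it are shifted by one. Rank and select now reduce, in $O(1)$ steps, to rank and select inside one block. We answer those in one of two ways.

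*Case 2a: $\sigma\le\sqrt L$.* Store in each tree node the $\sigma$ symbol counts of its subtree. A query descends the tree and finishes with a table lookup on one leaf, which has at most $0.2L+o(L)$ bits. The redundancy is

$$O(N\sigma\log\sigma\,\log L/L)=o(N).$$

This lies within the theorem's first error term for $\sigma=2$, and within its second for $\sigma\ge3$.

*Case 2b: $\sigma>\sqrt L$.* Give each block $X$ its own index from Lemma 6, maintained indefinitely by Lemma 1 with $m=b$. Its $O(b)$ set-up steps are part of the block's preparation. These inner structures have parameter $N'=\Theta(|X|+b)$. We run them on packed words of $\Theta(\log N')=\Theta(\log B)$ bits, with constant slowdown.

Their store is the tree of $X$, reached by converting inner (block, offset) pairs to positions in $X$. An operation makes $O(\log B)$ reads, each costing $O(\log B)$, and $O(1)$ edits. It therefore takes $O(\log^2B)=O(\lambda)$ time, and the trees still receive $O(N)$ edits in total.

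Since $B=\sigma^{O(1)}$ in this case, the inner indexes occupy

$$\sum_XO\bigl((|X|+b)(\log\log B)^3\bigr)=O\bigl(N(\log\log\sigma)^3\bigr)$$

bits. The redundancy of Lemma 4 is $O(N\log^2\sigma/L)=O(N)$.

This proves the explicit space bound in every case. Finally, the redundancy is $o(n)$ in Case 2a. In the other cases $\sigma>\sqrt{\log n}$, so $(\log\log\sigma)^3=o(\log\sigma)$. The redundancy is therefore always $o(n\log\sigma)$. ∎
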